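\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{The existence of train tracks for free group automorphisms\\
  by rounding and shortening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Theorem}

\theoremstyle{remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\maketitle

\begin{abstract}
We derive the Bestvina--Handel train track theorem from two explicit
constructions and the Perron--Frobenius theorem.
\end{abstract}

\section{Introduction}

The train track theorem has two standard proofs. Both look for a
representative of an irreducible automorphism that stretches as little
as possible, and they differ in how stretching is measured. Bestvina and
Handel \cite{BH} use the Perron--Frobenius eigenvalue. On graphs of
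bounded size these eigenvalues form a discrete set, so a minimum exists,
but the eigenvalue has to be followed through a sequence of
subdivisions, folds, tightenings, and valence one and valence two
homotopies. Bestvina \cite{B} uses the Lipschitz constant, which can be
lowered by small deformations. That proof needs optimal maps, a study of
the thin part of Outer space, an induction on the tension graph and its
gates, and a final homotopy taking vertices to vertices. The later
proofs known to us \cite{DV,FM1,Me,L} follow one of these two routes.

In this note we minimize the first quantity and deform the second. Two
constructions pass between them.
\begin{itemize}
\item (rounding) A representative with Lipschitz constant $<\mu$ gives
  one that sends vertices to vertices, has spectral radius $<\mu$, and
  lives on a graph of bounded size. Choose a point in each edge by
  averaging, and push everything else into the vertices.
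\item (shortening) A representative with irreducible transition matrix
  and eigenvalue $\lambda$ that is not a train track map gives one with
  Lipschitz constant $<\lambda$. For a fixed small $t$, shorten each
  edge and fold each turn by $t^k$, where $k$ is the number of
  iterations after which that edge or turn backtracks.
\end{itemize}
Each construction is performed once, with no induction and no
compactness argument. Applied to a representative with the least
eigenvalue, they yield the following.

\begin{main}
An irreducible element of $Out(F_n)$ can be represented by a train track
map that sends vertices to vertices.
\end{main}

Several ingredients are borrowed. Minimizing the eigenvalue and
collapsing invariant forests come from \cite{BH}, and so does the idea
of letting weights on the edges decide what to collapse
\cite[Lemma 1.13]{BH}. Folding is due to Stallings \cite{St}, and the
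use of small folds and small changes of length to lower a Lipschitz
constant comes from \cite{B}. Weights dual to lengths are studied in
\cite{T}, and minimizing a spectral radius row by row in \cite{NP}.
Choosing a projection by averaging goes back to Federer and Fleming
\cite{FF}. The contribution of this note is Propositions \ref{round} and
\ref{short}, and the proof obtained by composing them.

\section{Graph maps and rounding}

Fix $\Phi\in Out(F_n)$. We assume $n\geq 2$, since for $n=1$ the
identity and a reflection of the circle are train track maps.

Graphs are finite and connected. They may have vertices of valence 1 or
2, and a subgraph is any subcomplex. Let $R_n$ be the rose with $n$
petals, and regard $\Phi$ as a homotopy class of maps $R_n\to R_n$. A
map $\phi:\Gamma\to\Gamma$ {\it represents} $\Phi$ if
$\phi f\simeq f\Phi$ for some homotopy equivalence $f:R_n\to\Gamma$. If
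so, and if $q:\Gamma\to\Gamma'$ is a homotopy equivalence with
$\psi q\simeq q\phi$, then $\psi:\Gamma'\to\Gamma'$ also represents
$\Phi$. We use two kinds of representatives.

A map $\phi:\Gamma\to\Gamma$ is {\it cellular} if it sends vertices to
vertices and runs each edge $e$ linearly along an edge path $\phi(e)$.
This path may be trivial, and it may {\it backtrack}, that is, contain
an oriented edge $d$ next to its reverse $\bar d$. The paths $\phi^k(e)$
are never tightened. The {\it transition matrix} $M_\phi$ has as its
$(e,e')$ entry the number of times $\phi(e')$ crosses $e$, in either
direction. We write $\rho$ for spectral radius and put
$\rho(\phi)=\rho(M_\phi)$.

A {\it metric} on a graph gives each edge $e$ a length $\ell(e)>0$. A
map $\psi$ between metric graphs is {\it piecewise linear} if its domain
can be subdivided into finitely many segments, each mapped into an edge
at a constant speed, possibly 0. The largest of these speeds is the
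Lipschitz constant $\sigma(\psi)$. Vertices need not go to vertices.

We recall a standard fact. Inequalities between vectors are meant in
every coordinate.

\begin{lemma}\label{matrix}
Let $A$ be a nonnegative square matrix and $\mu>0$. Then $\rho(A)<\mu$
if and only if $Aw<\mu w$ for some column vector $w>0$. The same holds
for row vectors multiplied on the left.
\end{lemma}

\begin{proof}
If $Aw<\mu w$, then $A$ has operator norm $<\mu$ for the norm
$\max_i|x_i|/w_i$. If $\rho(A)<\mu$, then
$w=\sum_{k\geq0}\mu^{-k}A^k{\bf 1}$ converges and
$Aw=\mu(w-{\bf 1})<\mu w$. For row vectors, transpose.
\end{proof}

Let $\mathcal C$ be the set of cellular representatives of $\Phi$ on
graphs all of whose vertices have valence $\geq3$. It contains a map on
$R_n$. By an Euler characteristic count, these graphs have at most
$3n-3$ edges.

\begin{prop}[Rounding]\label{round}
If $\Phi$ has a piecewise linear representative $\psi:\Gamma\to\Gamma$
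with $\sigma(\psi)<\mu$, then there is $\phi\in\mathcal C$ with
$\rho(\phi)<\mu$.
\end{prop}

\begin{proof}
Let $r$ be the retraction of $\Gamma$ to its core that collapses the
hanging trees. Replace $\psi$ by the restriction of $r\psi$ to the core,
and forget the vertices of valence 2. This does not increase
$\sigma(\psi)$, so we may assume that all valences are $\geq3$.

Fix a subdivision as in the definition of a piecewise linear map. Call
$y\in\Gamma$ {\it regular} if it is neither a vertex nor the image of an
endpoint of a segment. All but finitely many points are regular. For
regular $y$ let $N(y,e')$ be the number of preimages of $y$ in the edge
$e'$. This is a step function of $y$, and we form the matrix of its
averages,
$$A(e,e')=\frac1{\ell(e)}\int_e N(y,e')\,dy.$$
The sum $\sum_e\ell(e)A(e,e')$ is the length of the path $\psi|e'$,
which is less than $\mu\ell(e')$. Thus $\ell A<\mu\ell$. By Lemma
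\ref{matrix} we get $\rho(A)<\mu$, and then a column vector $w>0$ with
$Aw<\mu w$. The function $y\mapsto\sum_{e'}N(y,e')w(e')$ has average
$(Aw)(e)$ on $e$, so each edge $e$ contains a regular point $y_e$ with
\begin{equation}\label{choice}
\sum_{e'}N(y_e,e')\,w(e')<\mu\, w(e).
\end{equation}

Choose a closed interval $I_e$ of regular points around $y_e$. Let
$p:\Gamma\to\Gamma$ stretch each $I_e$ over $e$ and collapse the two
remaining pieces of $e$ to its endpoints. Then $p\simeq id$, so $p\psi$
represents $\Phi$. The image under $\psi$ of each segment either misses
$I_e$ or passes once through all of it, and no vertex is mapped into
$I_e$. Hence $p\psi$ sends vertices to vertices and runs $e'$, with
pauses, along an edge path that crosses $e$ exactly $N(y_e,e')$ times.
Reparametrizing on edges gives $\phi\in\mathcal C$. Now (\ref{choice})
says that $M_\phi w<\mu w$, so $\rho(\phi)<\mu$.
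\end{proof}

\section{Shortening}

Throughout this section $\phi:\Gamma\to\Gamma$ is a cellular
representative of $\Phi$ whose transition matrix is {\it irreducible}:
for any edges $e,e'$, some $\phi^k(e')$ with $k\geq0$ crosses $e$. Since
$\Gamma$ has at least two edges, no $\phi(e)$ is trivial. Put
$\lambda=\rho(\phi)$. The Perron--Frobenius theorem
\cite[Theorem 1.5]{Se} states that an irreducible nonnegative matrix has
a positive left eigenvector whose eigenvalue is the spectral radius. So
there is a metric $\ell$ on $\Gamma$ in which every path $\phi(e)$ has
length $\lambda\ell(e)$.

\subsection{Delays}

For an oriented edge $d$, let $Dd$ be the first oriented edge of
$\phi(d)$. A {\it turn} is a pair $\{d,d'\}$ of oriented edges with the
same initial vertex, where $d=d'$ is allowed. An edge path
$e_1\cdots e_m$ {\it takes} the turns $\{\bar e_i,e_{i+1}\}$.

\begin{definition}
The {\it delays} of a turn and of an edge are
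\begin{align*}
\delta(d,d')&=\min\{k\geq0\mid D^kd=D^kd'\},\\
\delta(e)&=\min\{k\geq1\mid \phi^k(e)\mbox{ backtracks}\},
\end{align*}
where $\min\emptyset=\infty$.
\end{definition}

We need three observations.
\begin{enumerate}
\item[(a)] If $d\neq d'$, then $\delta(Dd,Dd')=\delta(d,d')-1$.
\item[(b)] If $\delta(e)=k<\infty$, then $\phi(e)$ crosses an edge or
  takes a turn of delay $\leq k-1$. Indeed, if $\phi(e)=e_1\cdots e_m$,
  then $\phi^k(e)=\phi^{k-1}(e_1)\cdots\phi^{k-1}(e_m)$ backtracks
  either inside a factor or where two factors meet.
\item[(c)] If one edge has finite delay, then all edges do, because
  every edge has an iterate that crosses this one.
\end{enumerate}

\subsection{The shortened graph}

\begin{prop}[Shortening]\label{short}
If some $\phi^k(e)$ backtracks, then $\Phi$ has a piecewise linear
representative $\psi$ with $\sigma(\psi)<\lambda$.
\end{prop}

\begin{proof}
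Scale $\ell$ so that all edges have length $>3$. Fix $0<t<1$ with
$\lambda t<1$, and set $t^\infty=0$. By (c), all edges have finite
delay. Give $\Gamma$ the new metric
$$\ell'(e)=\ell(e)-t^{\delta(e)}>2,$$
and write $d(s)$ for the point at distance $s$ along the oriented edge
$d$. Let $q:\Gamma\to\Gamma'$ be the quotient map that, for every turn
with $d\neq d'$, identifies
\begin{equation}\label{fold}
d(s)\sim d'(s)\qquad\mbox{for }0\leq s\leq t^{\delta(d,d')}.
\end{equation}
The unit balls about the vertices are disjoint stars. The
identifications glue initial segments of their prongs, of length at most
$t<1$, and turn each star into a tree. So $\Gamma'$ is a metric graph,
and $q$ is a homotopy equivalence that preserves lengths of paths.

Let $\phi(e)=e_1\cdots e_m$. Where $e_i$ meets $e_{i+1}$, the path
$q\phi(e)$ runs along a segment of length
$t^{\delta(\bar e_i,e_{i+1})}\leq1$ and immediately returns along it.
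(This includes the case $\bar e_i=e_{i+1}$ of delay 0.) Since edges have
length $>2$, these excursions are disjoint from each other and from the
first and last unit of the path. Delete them and call the result $P_e$.
Its length $|P_e|$ is at least 2, and by (b)
\begin{align*}
|P_e|&=\lambda\ell(e)-\sum_{i=1}^m t^{\delta(e_i)}
  -2\sum_{i=1}^{m-1}t^{\delta(\bar e_i,e_{i+1})}\\
&\leq\lambda\ell(e)-t^{\delta(e)-1}
 \;<\;\lambda\ell(e)-\lambda t^{\delta(e)}\;=\;\lambda\ell'(e).
\end{align*}
Therefore $\mu=\max_e|P_e|/\ell'(e)$ is less than $\lambda$.

Define $h:\Gamma\to\Gamma'$ by running each edge $e$ along $P_e$ at
speed $\mu$, waiting at the midpoint of $P_e$ for whatever time is left
over. Then $h\simeq q\phi$. Since $\mu t<1$, for every oriented edge $d$
we have
$$h(d(s))=q\big((Dd)(\mu s)\big)\qquad\mbox{for }0\leq s\leq t.$$
If $d\neq d'$ and $s\leq t^{\delta(d,d')}$, then
$\mu s\leq t^{\delta(Dd,Dd')}$ by (a), and so $h(d(s))=h(d'(s))$. Thus
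$h$ respects (\ref{fold}) and factors as $h=\psi q$. The map
$\psi:\Gamma'\to\Gamma'$ is piecewise linear with speeds $\mu$ and 0,
and it represents $\Phi$ because $\psi q\simeq q\phi$.
\end{proof}

As an example take $\phi(a)=ab$, $\phi(b)=\bar a$ on $R_2$, with
$\lambda=\frac{1+\sqrt5}2$. Here $D$ acts by
$b\mapsto\bar a\mapsto\bar b\mapsto a\mapsto a$. The turn
$\{a,\bar b\}$ has delay 1, the turns $\{\bar a,a\}$ and
$\{\bar a,\bar b\}$ have delay 2, and $b$ makes a turn of delay 3 with
each of the other three oriented edges. The graph $\Gamma'$ is a theta
graph with one hanging edge. We have $\delta(a)=4$ and $\delta(b)=5$, so
the edges $a$ and $b$ lose $t^4$ and $t^5$, while their images lose
$2t^3+t^4+t^5$ and $t^4$.

\section{Train tracks}

It remains to state the theorem precisely and combine the two
propositions.

\begin{definition}
The automorphism $\Phi$ is {\it irreducible} if, for every
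representative on a graph without vertices of valence 1, every proper
invariant subgraph is a forest. A {\it train track map} is a cellular
map $\phi$ such that, for every edge $e$ and every $k\geq1$, the path
$\phi^k(e)$ is nontrivial and does not backtrack.
\end{definition}

\begin{main}[\cite{BH}]
If $\Phi$ is irreducible, then $\mathcal C$ contains a train track map
with irreducible transition matrix.
\end{main}

\begin{proof}
For $\phi\in\mathcal C$, the characteristic polynomial of $M_\phi$ is a
monic integer polynomial of degree $\leq3n-3$, and a bound on
$\rho(\phi)$ bounds its coefficients. So $\rho$ takes only finitely many
values on $\mathcal C$ below any given bound, and it has a minimum
$\lambda$. Among the maps $\phi:\Gamma\to\Gamma$ in $\mathcal C$ with
$\rho(\phi)=\lambda$, choose one with the fewest edges.

Suppose that $M_\phi$ is not irreducible. Then for some edge $e$, the
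vertices of $\Gamma$ and the edges crossed by the paths $\phi^k(e)$,
$k\geq0$, form a proper invariant subgraph. It is a forest, since $\Phi$
is irreducible. Collapse each of its components to a point. A component
with $j$ vertices becomes a vertex of valence at least
$3j-2(j-1)\geq3$, so $\phi$ induces a map $\phi'\in\mathcal C$ on a
graph with fewer edges. The matrix $M_\phi$ is block triangular with
$M_{\phi'}$ as a diagonal block. Hence $\rho(\phi')\leq\lambda$,
contrary to the choice of $\phi$.

So $M_\phi$ is irreducible, and no $\phi^k(e)$ is trivial. If one of
these paths backtracked, Proposition \ref{short} would give a
representative with $\sigma<\lambda$, and Proposition \ref{round} would
then give an element of $\mathcal C$ with $\rho<\lambda$. Hence $\phi$
is a train track map.
\end{proof}

In \cite{B} train track maps are defined by the existence of an
invariant structure with at least two gates at each vertex, or
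equivalently of a loop whose iterates are all immersed. The map $\phi$
above has both. Put $d$ and $d'$ in the same gate when
$\delta(d,d')<\infty$, and call a path or loop {\it legal} if it takes
only turns of infinite delay. Every $\phi^k(e)$ is legal and $D$
preserves legal turns, so legal loops map to legal loops. If
$\lambda>1$, a long path $\phi^k(e)$ repeats an oriented edge and hence
contains a legal loop. The iterates of this loop cross all edges, so
they take a legal turn at every vertex. If $\lambda\leq1$, the images of
the edges cover $\Gamma$ and have total length at most that of $\Gamma$.
As none of them is trivial, $\phi$ permutes the edges. Then all turns
with $d\neq d'$ are legal, and so is every immersed loop.

\begin{remark}
The minimum $\lambda$ exists whether or not $\Phi$ is irreducible, and
it is the infimum of $\sigma$ over all piecewise linear representatives.
Indeed, Proposition \ref{round} gives $\sigma\geq\lambda$. Conversely,
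for $\mu>\lambda$ and a minimizer $\phi$, Lemma \ref{matrix} gives a
metric $\ell$ with $\ell M_\phi<\mu\ell$, in which $\sigma(\phi)<\mu$.
So $\log\lambda$ is the infimal displacement of $\Phi$ in Outer space;
compare \cite[\S1]{FM2}, where this number is read off from a relative
train track map. This explains why the parabolic case of \cite{B} does
not appear here: the minimum is always attained by a matrix, even when
it is attained by no metric.
\end{remark}

\end{document}
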